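\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\inv}{{\langle-1\rangle}}

\title[A short proof of the phase transition for $\boxtimes$-powers]{A short proof of the phase transition for tails of free multiplicative convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko\l{}odziejek and Szpojankowski found the right tail of $\mu^{\boxtimes t}$, $t\geq1$, for probability measures $\mu$ on $[0,+\infty)$ whose tail is regularly varying with index $-\alpha$, and discovered a phase transition at $\alpha=1$. We give a short proof of their theorem in full. It consists of differentiating the subordination relation $\lfloor\alpha\rfloor$ times and applying Karamata's Tauberian theorem. No second-order theory of regular variation is needed, and integer values of $\alpha$ require no separate treatment. The same argument allows an arbitrary slowly varying factor in every regime and shows that regular variation of the tail also passes from $\mu^{\boxtimes t}$ back to $\mu$.
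\end{abstract}
\maketitle

\section{Introduction}

Let $\cM_+$ be the set of Borel probability measures on $[0,+\infty)$. For $\mu\in\cM_+$ put $\bar\mu(x)=\mu\big((x,+\infty)\big)$ and $m_p(\mu)=\int s^p\mu(\dd s)$. Multiplying independent random variables with a common power tail produces a logarithmic correction, but leaves the exponent of the tail unchanged, see \cite{JM06}. In free probability the law of a product is described by the free multiplicative convolution $\boxtimes$ of \cite{V87,BV93}, and for this operation the exponent may change.

The convolution $\boxtimes$ is computed by multiplying $S$-transforms, whose definition is recalled in Section \ref{sec:prelim}. Belinschi and Bercovici \cite{BB05} proved that for $\mu\in\cM_+\setminus\{\delta_0\}$ and every real $t\geq1$ there is a unique measure $\nu=\mu^{\boxtimes t}\in\cM_+\setminus\{\delta_0\}$ such that
\begin{align}\label{eq:S}
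S_\nu(z)=S_\mu(z)^t\qquad\mbox{for all }z<0\mbox{ close to }0.
\end{align}
We use nothing else from free probability.

Regularly varying tails were studied for the free additive convolution in \cite{HM13} and for Boolean convolutions in \cite{CH18}. More recently, Kitagawa \cite{K26} used operator inequalities to compare the tails of $\mu$ and $\mu^{\boxplus t}$ for arbitrary $\mu$, up to constants and dilations. Below, $f\sim g$ means that $f/g\to1$, and $x$ always tends to $+\infty$.

\begin{defin}
For real $\rho$, the class $\cR_\rho$ consists of the measurable functions $f$, positive near $+\infty$, such that $f(\lambda x)\sim\lambda^\rho f(x)$ for every $\lambda>0$. Such functions are regularly varying with index $\rho$, and those in $\cR_0$ are slowly varying.
\end{defin}

For $\alpha\in[0,1)$ and $t>0$ set
\[
K_\alpha=\frac{\pi\alpha}{\sin(\pi\alpha)}\quad(K_0=1),\qquad \alpha_t=\frac{\alpha}{\alpha+t(1-\alpha)}\in[0,1).
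\]
Our aim is a short proof of the main theorem of Ko\l{}odziejek and Szpojankowski \cite{KS22}.

\begin{thm}\label{thm:main}
Let $\mu\in\cM_+$, $t\geq1$ and $\nu=\mu^{\boxtimes t}$.
\begin{enumerate}[(i)]
\item If $\bar\mu(x)\sim L(\log x)/(\log x)^\beta$ with $L\in\cR_0$ and $\beta>0$, then
\[
\bar\nu(x)\sim t^\beta\,\bar\mu(x).
\]
\item If $\bar\mu\in\cR_{-\alpha}$ with $\alpha\in(0,1)$, then $\bar\nu\in\cR_{-\alpha_t}$. If moreover $\bar\mu(x)\sim c\,x^{-\alpha}$ with $c>0$, then
\[
\bar\nu(x)\sim \frac{(cK_\alpha)^{t/(\alpha+t(1-\alpha))}}{K_{\alpha_t}}\,x^{-\alpha_t}.
\]
\item If $\bar\mu(x)\sim c/x$ with $c>0$, then
\[
\bar\nu(x)\sim t\,(c\log x)^{t-1}\,\bar\mu(x).
\]
\item If $\bar\mu\in\cR_{-\alpha}$ with $\alpha\geq1$ and $m_1(\mu)<+\infty$, then
\[
\bar\nu(x)\sim t\,m_1(\mu)^{\alpha(t-1)}\,\bar\mu(x).
\]
\end{enumerate}
\end{thm}

The proof in \cite{KS22}, which is the only earlier one we know, first characterizes regular variation of $\bar\mu$ through the behavior of $S_\mu$ at $0^-$. The $S$-transform is built from an inverse function, and each regime calls for its own theory of inversion: rapid variation for $\alpha=0$, de Bruijn conjugates for $0<\alpha<1$, and conjugates in de Haan's class $\Pi$ for $\alpha=1$. Larger indices are handled with Mellin convolutions, and integer ones with $m_\alpha(\mu)=+\infty$ also need a Tauberian theorem for the class $\Pi$. These characterizations have other applications, and we do not reprove them. We show that Theorem \ref{thm:main} can be reached without them.

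The four statements are special cases of one formula, in which the tail of $\nu$ is evaluated at the point $x\,h(x)^{t-1}$, where
\[
h(x)=\int_{[0,+\infty)}\frac{xs}{x+s}\,\mu(\dd s)
\]
is a smoothly truncated mean of $\mu$.

\begin{thm}\label{thm:general}
Let $t>0$ and let $\mu,\nu\in\cM_+\setminus\{\delta_0\}$ satisfy \eqref{eq:S}. Suppose that $\bar\mu\in\cR_{-\alpha}$.
\begin{enumerate}[(i)]
\item If $0\leq\alpha<1$, then $h(x)\sim K_\alpha\,x\bar\mu(x)$, $\bar\nu\in\cR_{-\alpha_t}$ and
\[
\bar\nu\big(x\,h(x)^{t-1}\big)\sim\frac{K_\alpha}{K_{\alpha_t}}\,\bar\mu(x).
\]
\item If $\alpha\geq1$, then $h(x)\sim\int_0^x\bar\mu(s)\,\dd s$, $\bar\nu\in\cR_{-\alpha}$ and
\[
\bar\nu\big(x\,h(x)^{t-1}\big)\sim t\,\bar\mu(x).
\]
\end{enumerate}
\end{thm}

Thus the phase transition occurs because $h$ grows like a power for $\alpha<1$ and varies slowly for $\alpha\geq1$.

Two choices make the proof short. First, we do not estimate the $S$-transform at all. We use \eqref{eq:S} only to see that the moment transforms of $\mu$ and $\nu$ differ by an explicit change of variable. Second, we always differentiate exactly $\lfloor\alpha\rfloor$ times, whether or not the moment of that order is finite. The last derivative then blows up like a power and the earlier ones more slowly than any power, so a crude bound disposes of all error terms.

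The ingredients have the following origins. The change of variable is the inverse of the subordination function of \cite{BB05}, restricted to the negative half-line, see also \cite[Theorem 2.2]{HZ14}. The idea of removing the Taylor polynomial of a transform by differentiation, and of applying Karamata's theorem to what remains, comes from \cite{KS22}. The Taylor remainders themselves were studied earlier in \cite{BG06,HM13}. Lemma \ref{lem:taub} is a routine consequence of Karamata's theorems, and close variants of it appear in \cite[Section 2]{KS22} and \cite[Section 2]{BKS25}. The new step is Proposition \ref{prop:key}.

Section \ref{sec:prelim} collects the classical results that we quote and derives two lemmas from them. In Section \ref{sec:3} we compare the transforms of $\mu$ and $\nu$. Both theorems are proved in Section \ref{sec:4}, and Section \ref{sec:5} records two further consequences.

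\section{Preliminaries}\label{sec:prelim}

\subsection{Regular variation}
We write $g^\inv$ for the compositional inverse of $g$.

\begin{proposition}[{\cite[Sections 1.3 and 1.5]{BGT}}]\label{prop:RV}
Let $f\in\cR_\rho$.
\begin{enumerate}[(i)]
\item $\log f(x)/\log x\to\rho$.
\item If $a(x)\to+\infty$ and $b(x)\sim\lambda a(x)$ with $\lambda>0$, then $f(b(x))\sim\lambda^\rho f(a(x))$.
\item If $g\in\cR_\sigma$, $\sigma>0$, is continuous and strictly increasing near $+\infty$, then $f\circ g^\inv\in\cR_{\rho/\sigma}$.
\end{enumerate}
\end{proposition}

By (i) and the formula $m_p(\mu)=p\int_0^\infty s^{p-1}\bar\mu(s)\,\dd s$, a measure with $\bar\mu\in\cR_{-\alpha}$ has $m_p(\mu)<+\infty$ for $0<p<\alpha$.

\subsection{Transforms}
For $\mu\in\cM_+\setminus\{\delta_0\}$ and $u>0$ define
\[
M_\mu(u)=\int\frac{s}{1+us}\,\mu(\dd s),\qquad F_\mu(u)=uM_\mu(u)=1-\int\frac{\mu(\dd s)}{1+us}.
\]
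Both functions are smooth. The function $M_\mu$ is positive, decreasing and convex, while $F_\mu$ is an increasing bijection of $(0,+\infty)$ onto $(0,1-\mu(\{0\}))$. The usual moment transform is $\psi_\mu(z)=-F_\mu(-z)$, and the $S$-transform is $S_\mu(z)=\frac{1+z}{z}\psi_\mu^\inv(z)$. Equivalently,
\begin{align}\label{eq:defS}
S_\mu\big(-F_\mu(u)\big)=u\,\frac{1-F_\mu(u)}{F_\mu(u)},\qquad u>0.
\end{align}
For an integer $n\geq1$ we also introduce the smoothed tail
\[
T_n^\mu(x)=\int\Big(\frac{s}{s+x}\Big)^n\mu(\dd s),\qquad x>0.
\]
Then $T_1^\mu(x)=F_\mu(1/x)$ and $h(x)=M_\mu(1/x)=x\,T_1^\mu(x)$. Differentiation under the integral sign gives, for $j\geq0$,
\begin{align}\label{eq:der}
(-1)^jM_\mu^{(j)}(u)=j!\int\frac{s^{j+1}}{(1+us)^{j+1}}\,\mu(\dd s)=\frac{j!}{u^{j+1}}\,T^\mu_{j+1}(1/u).
\end{align}

\subsection{Tauberian theorems}
We quote two textbook results of Karamata's theory.

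\begin{thm}\label{thm:Kar}
Let $L\in\cR_0$.
\begin{enumerate}[(i)]
\item \cite[Propositions 1.5.8, 1.5.9a and Theorem 1.7.2]{BGT} Let $f\colon[0,+\infty)\to[0,1]$ be nonincreasing. For $0\leq\gamma<1$,
\[
f(x)\sim x^{-\gamma}L(x)\quad\Longleftrightarrow\quad\int_0^xf(s)\,\dd s\sim\frac{x^{1-\gamma}L(x)}{1-\gamma}.
\]
If $f\in\cR_{-1}$, then $\int_0^xf(s)\,\dd s$ is slowly varying.
\item \cite[Theorem 1.7.4]{BGT} Let $U$ be nondecreasing with $U(0^-)=0$, and let $0\leq\sigma<\rho$. Then
\[
U(x)\sim x^\sigma L(x)\quad\Longleftrightarrow\quad\int_{[0,+\infty)}\frac{\dd U(s)}{(s+x)^\rho}\sim\frac{\Gamma(\rho-\sigma)\Gamma(\sigma+1)}{\Gamma(\rho)}\,x^{\sigma-\rho}L(x).
\]
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:taub}
Let $\mu\in\cM_+$ and $0\leq\alpha<n$. Then $\bar\mu\in\cR_{-\alpha}$ if and only if $T_n^\mu\in\cR_{-\alpha}$, and in this case
\[
T_n^\mu(x)\sim C_{n,\alpha}\,\bar\mu(x),\qquad C_{n,\alpha}=\frac{\Gamma(1+\alpha)\Gamma(n-\alpha)}{\Gamma(n)}.
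\]
In particular $C_{1,\alpha}=K_\alpha$, by the reflection formula.
\end{lemma}

\begin{proof}
Put $U(x)=\int_0^xns^{n-1}\bar\mu(s)\,\dd s=\int_0^{x^n}\bar\mu(r^{1/n})\,\dd r$. By Tonelli's theorem,
\begin{align}\label{eq:TU}
T_n^\mu(x)=\int_0^\infty\frac{\partial}{\partial s}\Big(\frac{s}{s+x}\Big)^n\,\bar\mu(s)\,\dd s=x\int_0^\infty\frac{\dd U(s)}{(s+x)^{n+1}}.
\end{align}
Let $L\in\cR_0$. Theorem \ref{thm:Kar} (i), with $f(r)=\bar\mu(r^{1/n})$ and $\gamma=\alpha/n$, shows that $\bar\mu(x)\sim x^{-\alpha}L(x)$ is equivalent to $U(x)\sim\frac{n}{n-\alpha}x^{n-\alpha}L(x)$. By Theorem \ref{thm:Kar} (ii), with $\rho=n+1$ and $\sigma=n-\alpha$, the latter is equivalent to $T_n^\mu(x)\sim C_{n,\alpha}x^{-\alpha}L(x)$.
\end{proof}

\begin{lemma}\label{lem:h}
If $\bar\mu\in\cR_{-\alpha}$ with $\alpha\geq1$, then $h\in\cR_0$, $h(x)\sim\int_0^x\bar\mu(s)\,\dd s$, and $F_\mu'(u)\sim M_\mu(u)$ as $u\to0^+$.
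\end{lemma}

\begin{proof}
The function $U(x)=\int_0^x\bar\mu(s)\,\dd s$ is slowly varying: for $\alpha>1$ it has a finite positive limit, and for $\alpha=1$ Theorem \ref{thm:Kar} (i) applies. Now \eqref{eq:TU} with $n=1$ and Theorem \ref{thm:Kar} (ii) with $\rho=2$, $\sigma=0$ give $h\sim U$. By convexity of $M_\mu$ and slow variation of $h$,
\[
|F_\mu'(u)-M_\mu(u)|=u|M_\mu'(u)|\leq2\big(M_\mu(u/2)-M_\mu(u)\big)=o\big(M_\mu(u)\big).\qedhere
\]
\end{proof}

\section{Transforms of a convolution power}\label{sec:3}

Fix $t>0$ and $\mu,\nu\in\cM_+\setminus\{\delta_0\}$ satisfying \eqref{eq:S}. We abbreviate $M=M_\mu$ and $F=F_\mu$, and set
\[
B=\frac{M}{1-F},\qquad v=uB^{1-t}=u^t\Big(\frac{1-F}{F}\Big)^{t-1}.
\]
These are functions of $u$, and all limits in $u$ are taken as $u\to0^+$.

\begin{lemma}\label{lem:sub}
For small $u>0$ we have $F_\nu(v(u))=F(u)$. In particular, $v$ is strictly increasing near $0$ and $v(0^+)=0$.
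\end{lemma}

\begin{proof}
For small $u$ put $w=F_\nu^\inv(F(u))$. Applying \eqref{eq:defS} to both measures and then using \eqref{eq:S}, we get
\[
\frac wu=\frac{S_\nu(-F(u))}{S_\mu(-F(u))}=S_\mu(-F(u))^{t-1}=B(u)^{1-t}.
\]
Hence $w=v(u)$.
\end{proof}

For $\alpha<1$ this identity is all that we need. For $\alpha\geq1$ we differentiate it, and keep track of the error terms as follows. For $j\geq0$ let $\cA_j$ be the set of smooth functions $f$, defined for small $u>0$, such that
\[
f(u),\,f'(u),\,\ldots,\,f^{(j)}(u)\quad\mbox{are}\quad O(u^{-\eps})\quad\mbox{for every }\eps>0.
\]
By the Leibniz rule $\cA_0\supset\cA_1\supset\cdots$ are algebras, and differentiation maps $\cA_{j+1}$ into $\cA_j$. Induction on $j$, based on $(f^a)'=af^{a-1}f'$, also shows that
\begin{align}\label{eq:pow}
f\in\cA_j,\quad f>0,\quad 1/f\in\cA_0\qquad\Longrightarrow\qquad f^a\in\cA_j\ \mbox{ for all real }a.
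\end{align}

\begin{proposition}\label{prop:key}
If $\bar\mu\in\cR_{-\alpha}$ with $\alpha\geq1$ and $k=\lfloor\alpha\rfloor$, then
\[
v^{k+1}M_\nu^{(k)}(v)\sim t\,u^{k+1}M^{(k)}(u).
\]
\end{proposition}

\begin{proof}
\textsc{Claim 1.} \emph{$F'$ and all real powers of $M$, $1-F$ and $B$ lie in $\cA_{k-1}$.}

Let $0\leq j\leq k-1$ and $0<\eps<1$. Since $(1+us)^{j+1}\geq(us)^\eps$, formula \eqref{eq:der} gives
\[
|M^{(j)}(u)|\leq j!\,m_{j+1-\eps}(\mu)\,u^{-\eps},
\]
and this moment is finite because $j+1-\eps<\alpha$. Also
\[
|F^{(j+1)}(u)|=(j+1)!\int\frac{s^{j+1}}{(1+us)^{j+2}}\,\mu(\dd s)\leq(j+1)|M^{(j)}(u)|.
\]
So $M$, $F'$ and $1-F=1-uM$ belong to $\cA_{k-1}$. Both $1/M$ and $1/(1-F)$ are bounded near $0$, and \eqref{eq:pow} proves the claim.

\medskip
\textsc{Claim 2.} \emph{The function $q=1/v'$ lies in $\cA_{k-1}$, and $q\sim B^{t-1}$.}

Logarithmic differentiation of $v=u^t\big((1-F)/F\big)^{t-1}$ gives
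\[
v'=B^{1-t}\Big(t-(t-1)\frac{F'}{M(1-F)}\Big).
\]
By Claim 1 we have $v'\in\cA_{k-1}$. By Lemma \ref{lem:h} the bracket tends to $1$. Hence $v'>0$ near $0$ and $q\sim B^{t-1}\in\cA_0$, so \eqref{eq:pow} applies to $v'$.

\medskip
\textsc{Claim 3.} \emph{For $1\leq j\leq k$,}
\begin{align}\label{eq:ind}
M_\nu^{(j)}(v)=a_jM^{(j)}+r_j,\qquad\mbox{where }a_j=tB^{t-1}q^j\mbox{ and }r_j\in\cA_{k-j}.
\end{align}

By Lemma \ref{lem:sub}, $M_\nu(v)=F/v=M^t(1-F)^{1-t}$. Applying $q\,\frac{\dd}{\dd u}$ to both sides we obtain
\[
M_\nu'(v)=tB^{t-1}q\,M'+(t-1)B^tq\,F',
\]
which is \eqref{eq:ind} for $j=1$, by Claims 1 and 2. Suppose that \eqref{eq:ind} holds for some $j<k$. Applying $q\,\frac{\dd}{\dd u}$ once more gives the formula for $j+1$ with
\[
r_{j+1}=q\,\big(a_j'M^{(j)}+r_j'\big).
\]
Since $q,a_j,M\in\cA_{k-1}$ and $r_j\in\cA_{k-j}$, each of $q$, $a_j'$, $M^{(j)}$, $r_j'$ belongs to $\cA_{k-j-1}$. So does $r_{j+1}$, and the claim follows.

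\medskip
Now take $j=k$. By Claim 2,
\[
a_k\sim tB^{(t-1)(k+1)}=t\,(u/v)^{k+1}.
\]
As $B(1/x)\sim h(x)$, Lemma \ref{lem:h} shows that $a_k(1/x)$ is slowly varying. By \eqref{eq:der} and Lemma \ref{lem:taub}, $|M^{(k)}(1/x)|$ is regularly varying with index $k+1-\alpha>0$. Thus $|a_kM^{(k)}|\geq u^{-(k+1-\alpha)/2}$ for small $u$, whereas $r_k=O(u^{-\eps})$ for every $\eps>0$. We conclude that $M_\nu^{(k)}(v)\sim a_kM^{(k)}\sim t\,(u/v)^{k+1}M^{(k)}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The assertions about $h(x)=x\,T_1^\mu(x)$ are contained in Lemmas \ref{lem:taub} and \ref{lem:h}. By Lemma \ref{lem:sub} the function
\[
g(x)=\frac1{v(1/x)}=x\,B(1/x)^{t-1}\sim x\,h(x)^{t-1}
\]
is continuous and strictly increasing for large $x$. It belongs to $\cR_\rho$, where $\rho=\alpha+t(1-\alpha)>0$ if $\alpha<1$, and $\rho=1$ if $\alpha\geq1$. Put $n=\lfloor\alpha\rfloor+1$ and note that $\alpha/\rho<n$. We have
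\[
T_n^\nu(g(x))\sim\theta\,T_n^\mu(x),\qquad\theta=\begin{cases}1&\mbox{if }\alpha<1,\\ t&\mbox{if }\alpha\geq1.\end{cases}
\]
Indeed, in view of \eqref{eq:der}, this is Lemma \ref{lem:sub} in the first case and Proposition \ref{prop:key} in the second. By Lemma \ref{lem:taub}, $T_n^\mu\in\cR_{-\alpha}$, so Proposition \ref{prop:RV} (iii) yields $T_n^\nu\in\cR_{-\alpha/\rho}$. Lemma \ref{lem:taub}, applied to $\nu$ and to $\mu$, now shows that $\bar\nu\in\cR_{-\alpha/\rho}$ and
\[
C_{n,\alpha/\rho}\;\bar\nu(g(x))\sim\theta\,C_{n,\alpha}\;\bar\mu(x).
\]
The constants are $K_{\alpha_t}$ and $K_\alpha$ when $\alpha<1$, and they cancel when $\alpha\geq1$. By Proposition \ref{prop:RV} (ii) we may replace $g(x)$ with $x\,h(x)^{t-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $y=x\,h(x)^{t-1}$. This function of $x$ is continuous and tends to $+\infty$, so it suffices to prove each formula at the points $y$. We use Theorem \ref{thm:general} and Proposition \ref{prop:RV} throughout.

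(i) We have $\bar\mu(x)\sim f(\log x)$ with $f(r)=r^{-\beta}L(r)\in\cR_{-\beta}$. Hence $\alpha=0$ and $\bar\nu(y)\sim\bar\mu(x)$. Since $y\in\cR_t$, we have $\log y\sim t\log x$, and so
\[
\bar\nu(y)\sim f(\log x)\sim t^\beta f(\log y)\sim t^\beta\,\bar\mu(y).
\]

(ii) The first assertion is part of Theorem \ref{thm:general}. For the second, put $A=cK_\alpha$ and $\rho=\alpha+t(1-\alpha)$. Then $h(x)\sim Ax^{1-\alpha}$, $y\sim A^{t-1}x^\rho$ and $K_{\alpha_t}\bar\nu(y)\sim Ax^{-\alpha}$. As $\rho\alpha_t=\alpha$,
\[
K_{\alpha_t}\,y^{\alpha_t}\,\bar\nu(y)\to A^{1+(t-1)\alpha/\rho}=A^{t/\rho}.
\]

(iii) Here $h(x)\sim c\log x$, so $\log y\sim\log x$ and
\[
\bar\nu(y)\sim\frac{tc}{x}=t\,h(x)^{t-1}\,\frac cy\sim t\,(c\log y)^{t-1}\,\bar\mu(y).
\]

(iv) Here $h(x)\to m_1(\mu)$, so $x\sim m_1(\mu)^{1-t}y$ and
\[
\bar\nu(y)\sim t\,\bar\mu(x)\sim t\,m_1(\mu)^{\alpha(t-1)}\,\bar\mu(y).\qedhere
\]
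\end{proof}

\section{Miscellaneous remarks}\label{sec:5}

\subsection{The converse implication}
Relation \eqref{eq:S} is preserved when $(\mu,\nu,t)$ is replaced with $(\nu,\mu,1/t)$. Since Theorem \ref{thm:general} holds for all $t>0$, we obtain the following.

\begin{Corollary}
Let $\mu\in\cM_+\setminus\{\delta_0\}$ and $t\geq1$. The tail of $\mu^{\boxtimes t}$ is regularly varying if and only if the tail of $\mu$ is.
\end{Corollary}

\subsection{The critical index}
When $\alpha=1$ and the mean is infinite, Theorem \ref{thm:main} covers only tails asymptotic to $c/x$. Theorem \ref{thm:general} has no such restriction.

\begin{example}
Let $\bar\mu(x)\sim c\,(\log x)^\gamma/x$ with $c>0$ and $\gamma>-1$. Then $h(x)\sim c\,(\log x)^{\gamma+1}/(\gamma+1)$, and the computation in part (iii) above gives, for $t\geq1$,
\[
\mu^{\boxtimes t}\big((x,+\infty)\big)\sim t\,\Big(\frac{c\,(\log x)^{\gamma+1}}{\gamma+1}\Big)^{t-1}\bar\mu(x).
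\]
\end{example}

\end{document}
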